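# Invariant spherical harmonics of type B with two couplings, and Dunkl's problem on orthogonal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2002 Dunkl constructed a basis of $B_N$-invariant spherical harmonics for the Calogero model without pair interaction, and evaluated its Gram determinant. He asked whether there is an orthogonal basis whose squared norms are products of factors linear in the coupling $\kappa$. We extend his transition matrix, basis and determinant to arbitrary pair interaction. We then show that the answer to his question depends on the field of coefficients. Over $\mathbb R(\kappa)$ such a basis always exists. Over $\mathbb Q(\kappa)$ it does not exist for $N=4$ in degree $8$, but it does exist for every $N\ge4$ in all sufficiently large degrees.

## 1. Introduction

### 1.1 Setting

Fix $N\ge2$ and $\kappa,\theta\ge0$, and put
$$b=\kappa+\tfrac12+(N-1)\theta .$$
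The Dunkl operators of type $B_N$ are
$$\mathcal D_i=\partial_i+\kappa\frac{1-\sigma_i}{x_i}+\theta\sum_{j\ne i}\Big(\frac{1-\sigma_{ij}}{x_i-x_j}+\frac{1-\tau_{ij}}{x_i+x_j}\Big),$$
where $\sigma_i,\sigma_{ij},\tau_{ij}$ are the reflections in $x_i=0$, $x_i=x_j$, $x_i=-x_j$. Let $\Delta=\sum\mathcal D_i^2$ and $\langle f,g\rangle_h=f(\mathcal D)g|_{x=0}$.

Let $\Lambda_n$ be the space of homogeneous symmetric polynomials of degree $n$ in $y=(x_1^2,\dots,x_N^2)$, and let $e_1=\sum y_i$. The invariant harmonics of degree $2n$ form the space $\mathbb H_n=\Lambda_n\cap\ker\Delta$. Write $d_n=\dim\mathbb H_n$.

On $\mathbb H_n$ the pairing is $4^n(Nb)_{2n}$ times the normalized $L^2$ product on the sphere with weight $\prod|x_i|^{2\kappa}\prod_{i<j}|x_i^2-x_j^2|^{2\theta}$ [DX, Ch. 5]. Here $(z)_k$ is the rising factorial.

All partitions have at most $N$ parts. We write $\lambda'$ for the conjugate of $\lambda$, and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Let $P_\lambda(y)$ be the monic Jack polynomial with parameter $\alpha=1/\theta$. At $\theta=0$ it is the monomial symmetric polynomial $m_\lambda$. Put
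$$H(\lambda)=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+1+\theta(\lambda'_j-i)\big),\qquad
w_\lambda=H(\lambda)P_\lambda(1^N)\prod_{(i,j)\in\lambda}\big(b+j-1-\theta(i-1)\big).$$

Generalizing Dunkl's modified monomials, define
$$\hat\mu=(\mu_2,\mu_2,\mu_3,\dots),\qquad \widetilde P_\mu=e_1^{\mu_1-\mu_2}P_{\hat\mu}.$$
The lexicographically leading term of $\widetilde P_\mu$ is $y^\mu$. So these polynomials form a basis, and
$$P_\lambda=\sum_\mu B(\mu,\lambda)\widetilde P_\mu$$
for a unitriangular matrix $B$. Its entries are rational in $\theta$ and regular for $\theta\ge0$. For $|\mu|=n$ set
$$h_\mu=2^{-n}\sum_{|\lambda|=n}\frac{B(\mu,\lambda)}{w_\lambda}P_\lambda .$$

### 1.2 Previous results

For $\theta=0$, Dunkl [D02] found $B$ explicitly, proved that the $h_\mu$ with $\mu_1=\mu_2$ form a basis of $\mathbb H_n$, and evaluated their Gram determinant. He raised two problems:

1. Treat the interacting model.
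2. Decide whether $\mathbb H_n$ has an orthogonal basis in which each squared norm "is a product of integral powers of factors linear in $\kappa$".

For $\theta>0$, low ranks were studied in [D84]. In every rank, non-orthogonal bases can be obtained by projection, or by applying Dunkl operators to a power of $|x|$ [vD, X, FLP]. Jack polynomials give an orthogonal basis of $\Lambda_n$ [BF], but it is not adapted to the subspace $\mathbb H_n$.

Two recent papers are related. Mishnyakov and Tselousov [MT] construct bases of shift-invariant symmetric polynomials with factorized Schur expansions, a problem closely related to finding a basis of $\mathbb H_n$ at $\theta=1$. Marriaga and Piñar [MP] obtain an orthogonal basis with product norms on the triangle, imposing symmetry in only two of the three barycentric coordinates.

To my knowledge, the transition formula and the Gram determinant below were not known for general $\theta$, and Dunkl's second problem was open.

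### 1.3 New results

Let $P^*_\lambda$ be the shifted Jack polynomial, recalled in §2.

**Theorem 1.** Let $\theta>0$ and $|\lambda|=|\mu|=n$. Then
$$B(\mu,\lambda)=\frac{(-1)^{\mu_1-\mu_2}\;P^*_\lambda(\mu_2-1,\mu_2,\mu_3,\dots,\mu_N)}{(\mu_1-\mu_2)!\;H(\bar\mu)\prod_{k=1}^{\mu_2}\big(\mu_2-k+\theta(\mu'_k-1)\big)}.\tag{1}$$
This vanishes unless $\bar\lambda\subset\bar\mu$. Moreover
$$B(\mu,(n))=(-1)^{n-\mu_1}\frac{n!\,(\theta)_{n-\mu_2}}{(\theta)_n\,(\mu_1-\mu_2)!\,H(\bar\mu)}.\tag{2}$$

Dunkl's matrix is the limit of (1) as $\theta\to0$. Formula (2) gives the value $h_\mu(1,0,\dots,0)=2^{-n}B(\mu,(n))/w_{(n)}$ as a product.

**Theorem 2.** Let $\kappa,\theta\ge0$ and $n\ge1$. The $h_\mu$ with $|\mu|=n$ and $\mu_1=\mu_2$ form a basis of $\mathbb H_n$. Their Gram matrix $G_n$ for $\langle\cdot,\cdot\rangle_h$ has entries $\sum_\lambda B(\mu,\lambda)B(\nu,\lambda)/w_\lambda$, and
$$\det G_n=\prod_{|\lambda|=n}w_\lambda^{-1}\prod_{|\nu|=n-1}(\nu_1-\nu_2+1)(Nb+2n-2-\nu_1+\nu_2)\,w_\nu .\tag{3}$$

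Now fix $\theta$, regard $\kappa$ as an indeterminate, and let $F\subset\mathbb R$ be a field containing $\theta$. Call an element of $F(\kappa)$ *split* if it is a nonzero constant times a product of integral powers of linear polynomials over $F$. No restriction is placed on which linear polynomials occur.

A *product basis over $F$* is an orthogonal basis of $\mathbb H_n$, with coefficients in $F(\kappa)$, whose squared norms are split. Since $(Nb)_{2n}$ is split, it does not matter which of the two inner products is used.

Let $\Sigma\subset F$ be the set of values of $\kappa$ at which one of the following vanishes:
$$b+j-1-\theta(i-1)\quad(1\le i\le N,\ 1\le j\le n/i),\qquad Nb+k\quad(n-1\le k\le 2n-2).$$
Then $|\Sigma|\le n(2+\log n)$, and $|\Sigma|\le 2n$ when $\theta=0$. By Theorem 2, all finite poles of $G_n$ and $G_n^{-1}$ lie in $\Sigma$.

For real $\kappa\notin\Sigma$, let $\iota_n(\kappa)$ be the number of negative eigenvalues of $G_n(\kappa)$. This locally constant function is computed by the recursion (8) below.

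**Theorem 3.** Let $n\ge2$.

**(a)** If $F$ is real closed, for instance $F=\mathbb R$, a product basis exists for all $N$, $n$ and $\theta$. Its squared norms can be taken to be
$$f_i=\prod_r(\kappa-r),\qquad 1\le i\le d_n,$$
where $r$ runs over the points of $\Sigma$ at which exactly one of $\iota_n(r^-)$, $\iota_n(r^+)$ is at least $i$.

**(b)** If $\theta\in\mathbb Q$ and $d_n\ge60|\Sigma|$, a product basis exists over $\mathbb Q$. In particular, there is an absolute constant $n_0$ such that one exists for all $N\ge4$, all $n\ge n_0$ and all rational $\theta\ge0$.

**(c)** If $\theta=0$ and $N=n=4$, there is no product basis over $\mathbb Q$. In fact, no nonzero element of $\mathbb H_4$ with coefficients in $\mathbb Q(\kappa)$ has split squared norm.

So Dunkl's question has a positive answer over $\mathbb R(\kappa)$. As a statement about all $N$ and $n$, it has a negative answer over $\mathbb Q(\kappa)$, the field he works with.

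The bases in (a) and (b) come from isometry theorems for quadratic forms, and I do not give closed formulas for their elements. I also do not classify all exceptional pairs $(N,n)$ over $\mathbb Q$. In particular, $N=3$ is settled here only over real closed fields.

*Remark.* Rescale a product basis so that its squared norms are squarefree polynomials. It then specializes to an orthogonal basis at every $\kappa\ge0$. Indeed, $G_n$ is regular and positive definite at such a point. A vector whose coordinates have minimal order $k$ there has squared norm of order exactly $2k$, which forces $k=0$.

## 2. Results used

**Dunkl pairing.** We have $\langle e_1f,g\rangle_h=\langle f,\Delta g\rangle_h$, and $[\Delta,e_1]=4(Nb+2m)$ on $\Lambda_m$ [DX, Ch. 5]. Also
$$\langle P_\lambda,P_\mu\rangle_h=\delta_{\lambda\mu}4^{|\lambda|}w_\lambda .\tag{4}$$
Equivalently, the symmetrized Dunkl kernel of type $B_N$ is $\sum_\lambda P_\lambda(x^2)P_\lambda(z^2)/(4^{|\lambda|}w_\lambda)$. See [BF, R], and [D02] for $\theta=0$.

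**Shifted Jack polynomials** [KS, OO]. Let $\theta>0$. The polynomial $P^*_\lambda(z_1,\dots,z_N)$ has degree $|\lambda|$ and is symmetric in the variables $z_i-\theta i$. It satisfies $P^*_\lambda(\lambda)=H(\lambda)$, and $P^*_\lambda(\mu)=0$ for partitions $\mu\not\supset\lambda$.

Extend $P_\lambda\mapsto P^*_\lambda$ to a linear map $f\mapsto f^*$, and write $|z|=\sum z_i$. By [OO, (5.3)],
$$(e_1f)^*=(|z|-m)f^*\qquad(f\in\Lambda_m).\tag{5}$$
Put $g_k=\frac{(\theta)_k}{k!}P^*_{(k)}$. The one-row case of the tableau formula [OO, (2.4)] is
$$g_k(z_1,z_2,\dots)=\sum_{M=0}^k\binom{z_1-M}{k-M}(\theta)_{k-M}\;g_M(z_2,\dots).\tag{6}$$

**Quadratic forms** [L]. We write $\langle a_1,\dots,a_d\rangle$ for a diagonal form, and $a\sim a'$ when $a/a'$ is a square. Forms with the same dimension and the same Witt class are isometric.

For a monic irreducible $\pi\in F[t]$, the second residue map $W(F(t))\to W(F[t]/\pi)$ sends $\langle u\rangle\mapsto0$ and $\langle\pi u\rangle\mapsto\langle u\bmod\pi\rangle$, for $u$ a unit at $\pi$. It kills any form whose Gram matrix and inverse Gram matrix are regular at $\pi$.

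*Milnor's theorem* [M, Thm. 5.3] says that a class whose residues all vanish comes from $W(F)$.

If $\iota(t)$ is the number of negative squares of a form at $t$, then its residue at $\pi=t-r$ has signature $\iota(r^-)-\iota(r^+)$. This is immediate from a diagonalization.

*Meyer's theorem* says that an indefinite rational form of dimension at least $5$ is isotropic. It has two consequences.

* **(Q1)** A positive definite rational form of dimension $4$ represents every positive rational.
* **(Q2)** Let $p,p'\ge0$ and $p+p'\ge3$. Every class in $W(\mathbb Q)$ of signature $p-p'$ contains a form with $p$ positive and $p'$ negative squares.

For (Q2), the anisotropic representative is definite or has dimension at most $4$, and its dimension has the parity of $p+p'$. So its dimension is at most $p+p'$, and we add hyperbolic planes.

## 3. Proof of Theorem 1

Put $l=\mu_2$, $j=\mu_1-\mu_2$ and $z=(l-1,\mu_2,\mu_3,\dots)$. Then $|z|=|\hat\mu|-1$.

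If $\bar\lambda\not\subset\bar\mu$, then $P^*_\lambda(m,\mu_2,\mu_3,\dots)$ vanishes for every integer $m\ge l$, and hence for all $m$. In particular $P^*_\lambda(z)=0$.

For $|\nu|=n$, iterating (5) gives
$$\widetilde P^*_\nu(z)=P^*_{\hat\nu}(z)\prod_{i=|\hat\nu|}^{n-1}(|z|-i).$$
If $|\hat\nu|<|\hat\mu|$, the product has a zero factor. If $|\hat\nu|\ge|\hat\mu|$ and $P^*_{\hat\nu}(z)\ne0$, then $\bar\nu\subset\bar\mu$. This gives $\hat\nu\subset\hat\mu$, so $\hat\nu=\hat\mu$ and $\nu=\mu$.

Therefore, applying $*$ to $P_\lambda=\sum_\nu B(\nu,\lambda)\widetilde P_\nu$ and evaluating at $z$ leaves a single term:
$$P^*_\lambda(z)=B(\mu,\lambda)\,(-1)^jj!\,P^*_{\hat\mu}(z).$$

To find $P^*_{\hat\mu}(z)$, let $\tau=(l+m,\mu_2,\mu_3,\dots)$ with $m\ge0$ an integer. The coefficient of $P_\tau$ in $\widetilde P_\tau$ is $1$, so $\widetilde P^*_\tau(\tau)=H(\tau)$. By (5), the left side equals $m!\,P^*_{\hat\mu}(\tau)$. Hence
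$$P^*_{\hat\mu}(\tau)=\frac{H(\tau)}{m!}=H(\bar\mu)\prod_{k=1}^l\big(l+m+1-k+\theta(\mu'_k-1)\big).$$
The two outer expressions are polynomials in $m$. Setting $m=-1$ proves (1). The denominator in (1) is nonzero because $\mu'_k\ge2$ for $k\le l$.

To prove (2), we first show that for every partition $\rho$ and every integer $l\ge\rho_1$,
$$\sum_{M=0}^l g_M(\rho)\,(v)_{l-M}=\prod_{k=1}^l(v+l-k+\theta\rho'_k).\tag{7}$$
This is clear for $\rho=\emptyset$. In general $g_M(\rho)=0$ for $M>\rho_1$. So we may cancel $(v)_{l-\rho_1}$ from both sides, shift $v$, and assume $l=\rho_1$. Then (6) and the Chu–Vandermonde identity turn the left side into $\sum_Mg_M(\bar\rho)(v+\theta)_{l-M}$. Induction on the number of rows proves (7).

Now apply (6) to $g_n(z)$. Terms with $M>l$ vanish because $g_M(\bar\mu)=0$. Terms with $M<l$ vanish because $\binom{l-1-M}{n-M}=0$. Thus
$$g_n(z)=(-1)^{n-l}(\theta)_{n-l}\,g_l(\bar\mu).$$
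By (7) at $v=0$, the value $g_l(\bar\mu)$ is the product over $k$ in the denominator of (1). This proves (2). ∎

## 4. Proof of Theorem 2

By (4), the family $(h_\mu)_{|\mu|=n}$ is the basis dual to $(2^{-n}\widetilde P_\nu)_{|\nu|=n}$, and its inner products are as stated.

The space $\mathbb H_n$ is the orthogonal complement of $e_1\Lambda_{n-1}$, which is spanned by the $\widetilde P_\nu$ with $\nu_1>\nu_2$. So the $h_\mu$ with $\mu_1=\mu_2$ form a basis of $\mathbb H_n$.

It follows that $\Lambda_n=\bigoplus_je_1^j\mathbb H_{n-j}$. For $f\in\mathbb H_m$, the commutation relation gives
$$\tfrac14\Delta\, e_1^{j+1}f=(j+1)(Nb+2m+j)\,e_1^jf .$$

Let $\Gamma_n$ be the Gram matrix of $(2^{-n}\widetilde P_\nu)_{|\nu|=n}$. Unitriangularity gives $\det\Gamma_n=\prod_{|\lambda|=n}w_\lambda$. The matrix $G_n$ is a principal submatrix of $\Gamma_n^{-1}$. By Jacobi's theorem on complementary minors,
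$$\det G_n=\frac{\det\big(4^{-n}\langle e_1\widetilde P_\nu,e_1\widetilde P_\rho\rangle_h\big)_{|\nu|=|\rho|=n-1}}{\det\Gamma_n}
=\frac{\det\Gamma_{n-1}}{\det\Gamma_n}\,\det\big(\tfrac14\Delta e_1\big|_{\Lambda_{n-1}}\big).$$
On $e_1^j\mathbb H_{n-1-j}$, the operator $\frac14\Delta e_1$ is the scalar $(j+1)(Nb+2n-2-j)$. The dimension of this space is the number of $\nu$ with $|\nu|=n-1$ and $\nu_1-\nu_2=j$. This proves (3). ∎

The same relations show that the decomposition of $\Lambda_n$ is orthogonal. They also show that multiplication by $e_1^j$ scales the form on $\mathbb H_{n-j}$ by $4^jj!\,(Nb+2n-2j)_j$. Comparing signatures gives, for all but finitely many real $\kappa$,
$$\sum_{j=0}^n\operatorname{sgn}\big((Nb+2n-2j)_j\big)\,\big(d_{n-j}-2\iota_{n-j}(\kappa)\big)=\sum_{|\lambda|=n}\operatorname{sgn}w_\lambda .\tag{8}$$
This determines $\iota_n$ recursively.

## 5. Proof of Theorem 3(a)

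Since $\iota_n=0$ for large $\kappa$, the polynomial $f_i$ is negative exactly where $\iota_n\ge i$. So $G_n$ and $\langle f_1,\dots,f_{d_n}\rangle$ have the same signature at every real $\kappa\notin\Sigma$.

Their residues at each $r\in\Sigma$ therefore have the same signature, and so agree in $W(F)\cong\mathbb Z$. All their other residues vanish.

By Milnor's theorem, the difference of the two forms lies in $W(F)$. It has signature $0$, so it is zero. The forms have the same dimension, and are therefore isometric over $F(\kappa)$. ∎

## 6. Proof of Theorem 3(b)

Over $\mathbb Q$, a residue is not determined by its signature. The next lemma lets us adjust residues by introducing extra rational roots.

**Lemma 4.** Let $u,v,u',v'$ be positive rationals with $\langle u,v\rangle\cong\langle u',v'\rangle$. Let $J_1,J_2$ be disjoint nonempty open intervals. Then there are rationals $s_1<s_2$ in $J_1$, $s_3<s_4$ in $J_2$, and $c>0$, such that $f=c\prod(t-s_i)$ satisfies
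$$f'(s_1)\sim-u,\quad f'(s_2)\sim u',\quad f'(s_3)\sim-v,\quad f'(s_4)\sim v'.$$

*Proof.* By symmetry, assume that $J_1$ lies to the left of $J_2$. Choose any rationals $s_1<s_2$ in $J_1$ and $s_3\in J_2$.

The ellipse $u\xi^2+v\eta^2=u'$ has a rational point, so its rational points are dense. Hence we can take $\chi=u\xi^2/u'$ less than $1$ and as close to $1$ as we wish. Then $\chi\sim uu'$ and $1-\chi\sim vu'\sim uv'$.

Define $s_4\in\mathbb Q$ by the equivalent equations
$$\chi=\frac{(s_3-s_2)(s_4-s_1)}{(s_3-s_1)(s_4-s_2)},\qquad 1-\chi=\frac{(s_2-s_1)(s_4-s_3)}{(s_3-s_1)(s_4-s_2)}.$$
For $\chi$ close to $1$, we have $s_4>s_3$ and $s_4\in J_2$.

Choose $c>0$ with $f'(s_1)=-u$. Direct multiplication gives $f'(s_1)f'(s_2)\sim-\chi$ and $f'(s_1)f'(s_4)\sim-(1-\chi)$. Finally, $\prod_if'(s_i)$ is a square. The four assertions follow. ∎

**Proposition 5.** Let $q$ be a nondegenerate form of dimension $d$ over $\mathbb Q(\kappa)$, with Gram matrix $G$. Suppose that all finite poles of $G$ and $G^{-1}$ lie in a set $\Sigma\subset\mathbb Q$ of size $R\ge1$. Suppose also that $G(\kappa_0)$ is positive definite for some rational $\kappa_0\notin\Sigma$. If $d\ge60R$, then $q$ has a diagonalization with split entries.

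*Proof.* **Step 1: normalization.** Use the variable $t=1/(\kappa-\kappa_0)$. This does not change which functions are split.

Let $r_0<\dots<r_R$ be the images of $\Sigma\cup\{\infty\}$. The residues of $q$ vanish at all other places, including $t=\infty$, and $q$ is positive definite outside $[r_0,r_R]$. Let $a_j$ be its number of negative squares on $I_j=(r_{j-1},r_j)$, and put $a_0=a_{R+1}=0$.

Let $p_j=(t-r_{j-1})(t-r_j)$. Multiplying $q$ by $p_j$ preserves these properties and replaces $a_j$ by $d-a_j$. So we may assume that all $a_j\le d/2$.

Let $q_0$ be the diagonal form with entries
$$\prod_{j:\,a_j\ge i}p_j,\qquad 4\le i\le\lfloor d/2\rfloor .$$
On $I_j$ it has $a_j-m_j$ negative squares, where $m_j=\min(a_j,3)$.

**Step 2: the remaining residues.** Let $\rho_j\in W(\mathbb Q)$ be the residue of $q-q_0$ at $r_j$. Its signature is $m_j-m_{j+1}$. We claim that
$$\rho_j=\beta_j-\alpha_{j+1}$$
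for positive definite rational forms $\beta_j$ and $\alpha_{j+1}$ of dimensions $m_j$ and $m_{j+1}$.

If $m_j+m_{j+1}\ge3$, this is (Q2). Otherwise $a_j=m_j$ and $a_{j+1}=m_{j+1}$, and no entry of $q_0$ vanishes at $r_j$. Diagonalize $q$. Entries with positive residue at $r_j$ are negative just to its left, and entries with negative residue are negative just to its right. There are therefore at most $m_j$ of the first kind and at most $m_{j+1}$ of the second. Adding hyperbolic planes proves the claim.

By Milnor's theorem, $q-q_0-\sum_j\langle t-r_j\rangle\rho_j$ is a constant class. Taking its residue at infinity gives $\sum_j\rho_j=0$. Hence
$$\alpha_1\perp\dots\perp\alpha_R\cong\beta_1\perp\dots\perp\beta_R .$$
Diagonalize each summand. We obtain $\langle u_1,\dots,u_K\rangle\cong\langle u'_1,\dots,u'_K\rangle$ with $K\le3R$. Here $u_k$ belongs to $\alpha_{j(k)}$ and $u_k'$ belongs to $\beta_{j(k)}$, for the same index $j(k)$.

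**Step 3: a short chain of moves.** Consider lists of positive rationals modulo squares. A *move* replaces two entries $u,v$ by $u',v'$ with $\langle u,v\rangle\cong\langle u',v'\rangle$. We show that at most $3K$ moves transform $(u_k)$ into $(u'_k)$.

Suppose the first $k-1$ entries are already correct. By Witt cancellation and (Q1), the next $\min(4,K-k+1)$ entries represent $u_k'$. Merge the terms of this representation from right to left, using
$$\langle u,v\rangle\cong\langle w,uvw\rangle\qquad\text{when } w=u\xi^2+v\eta^2\ne0 .$$
At most three moves put $u'_k$ in position $k$.

**Step 4: realizing the moves.** For each move, and each of the two positions $k$ that it involves, choose an open subinterval of $I_{j(k)}$. Choose them all pairwise disjoint. For each fixed $k$, arrange them from left to right in the order of the moves.

Apply Lemma 4 to each move. It gives a split quartic with two roots $s<s'$ in each of the two chosen subintervals. The residue at $s$ is minus the old value of the corresponding entry, and the residue at $s'$ is its new value.

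For fixed $k$, these segments $[s,s']$ leave gaps in $I_{j(k)}$. Each gap corresponds to a stage at which the $k$th entry has a fixed value $u$. For such a gap $(g,g')$ take the quadratic
$$u\,(t-g)(t-g')/(g'-g).$$
Its residues are $\langle-u\rangle$ at $g$ and $\langle u\rangle$ at $g'$.

Let $q_1$ be the diagonal form whose entries are all these quartics and quadratics. There are at most $3K$ quartics and at most $K+6K$ quadratics, so $\dim q_1\le30R$.

For each $k$, the residues cancel in pairs, except for $\langle-u_k\rangle$ at the left end of $I_{j(k)}$ and $\langle u'_k\rangle$ at its right end. So $q_1$ has the same residues as $q-q_0$.

**Step 5: the constant part.** By Milnor's theorem, $q-q_0-q_1\in W(\mathbb Q)$. All three forms are positive definite for large $t$. The signature of this class is therefore
$$d-\dim q_0-\dim q_1\ \ge\ d/2+3-30R\ \ge\ 3 .$$
By (Q2), the class contains a positive definite rational form $q_2$ of exactly this dimension. Then $q$ and $q_0\perp q_1\perp q_2$ have the same dimension and Witt class, so they are isometric. ∎

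Proposition 5 applies to $G_n$ by Theorem 2, which proves the first assertion of Theorem 3(b).

By conjugation of partitions, $d_n$ counts the partitions of $n$ into parts from $\{2,\dots,N\}$. For $N\ge4$ this is at least the number of partitions into parts $2,3,4$, which is asymptotic to $n^2/48$. Since $|\Sigma|\le n(2+\log n)$ uniformly in $N$ and $\theta$, the second assertion follows. ∎

## 7. Proof of Theorem 3(c)

The obstruction comes from the classical $2$-descent map of a curve of genus two. Lemma 6 below is a two-cover descent in the sense of [BS], carried out by hand.

### 7.1 Reduction to a curve

Let $\theta=0$ and $N=n=4$, so that $b=\kappa+\frac12$. The basis of $\mathbb H_4$ is $h_{22},h_{1111}$. Modulo $e_1$ we have
$$m_{211}\equiv-4m_{1111},\qquad m_4\equiv-m_{31}\equiv2m_{22}-8m_{1111}.$$
So $B(22,\lambda)=1,-2,2$ for $\lambda=22,31,4$, and it is zero otherwise. The corresponding weights are $w_{22}=24(b)_2^2$, $w_{31}=72\,b\,(b)_3$ and $w_4=96(b)_4$. Theorem 2 gives
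$$\langle h_{22},h_{22}\rangle_h=\frac{5b^2+17b+15}{36\,(b)_2(b)_4},\qquad
\det G_4=\frac{(4b+3)(4b+5)(4b+6)}{216\,b^6(b+1)^3(b+2)(b+3)} .$$

Put $t=-4b$ and $E=\{3,4,5,6,8,12\}$, and let
$$Q=5t^2-68t+240,\qquad D=6\prod_{r\in E}(t-r).$$
Then $\det G_4\sim D$, and $G_4$ is isometric to a split multiple of $\langle Q,QD\rangle$. We must show that
$$g=Q\,(A^2+DC^2)$$
is never split, for $A,C\in\mathbb Q(t)$ not both zero.

For $f\in\mathbb Q(t)^\times$ and $r\in E$, let $\delta_r(f)\in\mathbb Q^\times$ be the value of $fD^{-\operatorname{ord}_rf}$ at $r$. Write $v_p$ for the $p$-adic valuation, and $[\,\cdot\,]$ for the indicator of a statement. Define a homomorphism $\phi:\mathbb Q(t)^\times\to\mathbb Z/2$ by
$$\phi(f)=[\delta_3\delta_4<0]+v_5(\delta_3\delta_4)+v_3(\delta_4\delta_5),\qquad \delta_r=\delta_r(f).$$
It vanishes on constants and on squares.

At $r\in E$, the orders of $A^2$ and $DC^2$ have opposite parity. So $\delta_r(A^2+DC^2)$ is a square. Also $Q(3)=81$, $Q(4)=48$ and $Q(5)=25$. Hence
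$$\phi(g)=\phi(Q)=1 .$$

Suppose $g$ is split, and let $s\in\mathbb Q$ be a zero or pole of odd order. It suffices to show that $\phi(t-s)=0$ for every such $s$, since then $\phi(g)=0$.

For $s\in E$, the triple $(\delta_3,\delta_4,\delta_5)$ of $t-s$ is as follows, modulo squares.

| $s=3$ | $s=4$ | $s=5$ | $s=6$ | $s=8$ | $s=12$ |
|---|---|---|---|---|---|
| $(-5,1,2)$ | $(-1,6,1)$ | $(-2,-1,-7)$ | $(-3,-2,-1)$ | $(-5,-1,-3)$ | $(-1,-2,-7)$ |

In each case $\phi(t-s)=0$.

Now let $s\notin E$. Since $Q$ has no real roots, $A^2+DC^2$ has odd order at $s$. The leading terms of $A^2$ and $DC^2$ must then cancel, so $-D(s)$ is a square. The next lemma therefore completes the proof.

### 7.2 The descent

**Lemma 6.** If $s\in\mathbb Q$ and $-D(s)$ is a nonzero square, then $\phi(t-s)=0$.

*Proof.* Write $s=X/Z$ in lowest terms with $Z>0$, and put $L_r=rZ-X$. Then $\prod_{r\in E}L_r\sim-6$. Define
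$$S_p=\{r\in E: v_p(L_r)\text{ is odd}\},\qquad S_\infty=\{r\in E:L_r<0\}.$$
The size of $S_p$ is odd for $p=2,3,\infty$, and even for all other $p$.

A prime dividing $Z$ divides no $L_r$, so $Z$ is prime to $6$. Also $\gcd(L_r,L_{r'})$ divides $r-r'$. This gives the following possibilities.

* $S_p=\emptyset$ for primes $p>7$, and $S_7$ is $\emptyset$ or $\{5,12\}$.
* $S_5$ is $\emptyset$ or $\{3,8\}$.
* $S_\infty$ is $\{3\}$, $\{3,4,5\}$ or $\{3,4,5,6,8\}$.
* $S_2$ is $\{3\}$ or $\{5\}$ if $X$ is odd. It is $\{4,8,12\}$ if $X\equiv2\pmod 4$, it is $\{6\}$ if $X\equiv0\pmod 8$, and it is $\{4,6,12\}$ if $X\equiv4\pmod 8$.

In the last case we used that one of $L_4,L_{12}$ has $2$-adic valuation exactly $3$. In this notation,
$$\phi(t-s)=[S_\infty=\{3\}]+[S_5\neq\emptyset]+|S_3\cap\{4,5\}|.\tag{9}$$

*The prime 3.* The square classes of $\mathbb Q_3^\times$ are represented by $\pm1,\pm3$. The table lists the classes of $r-s$. In each row, five entries follow from the congruence. The sixth follows because the product must have the class of $-6$, which is $3$.

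| row | condition | $r=3$ | $4$ | $5$ | $6$ | $8$ | $12$ |
|---|---|---|---|---|---|---|---|
| I | $s\equiv1\ (3)$ | $-1$ | $-3$ | $1$ | $-1$ | $1$ | $-1$ |
| II | $s\equiv5\ (9)$ | $1$ | $-1$ | $-1$ | $1$ | $3$ | $1$ |
| III | $s\equiv8\ (9)$ | $1$ | $-1$ | $-3$ | $1$ | $1$ | $1$ |
| IV | $s\equiv6\ (9)$ | $-3$ | $1$ | $-1$ | $3$ | $-1$ | $-3$ |
| V | $s\equiv3\ (27)$ | $1$ | $1$ | $-1$ | $3$ | $-1$ | $1$ |
| VI | $s\equiv12\ (27)$ | $-1$ | $1$ | $-1$ | $3$ | $-1$ | $-1$ |

The remaining cases are $s\equiv0,2\pmod 9$ and $s\equiv21\pmod{27}$. Each determines all six entries and gives the wrong product, so it cannot occur.

*Determining $S_\infty$.* The product $L_3L_8$ is a $5$-adic square. If $5\nmid L_3$, this follows from $L_3\equiv L_8\pmod 5$. If $5\mid L_3$, it follows from $L_4L_5L_6L_{12}\equiv54Z^4\equiv-6\pmod 5$.

The squarefree part of $L_3L_8$ involves only $-1,2,3$, so it is one of $1,-1,6,-6$. These have $3$-adic classes $1,-1,-3,3$ respectively. By the table, $L_3L_8>0$ exactly in rows III and VI.

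The squarefree part of $L_4L_{12}$ lies in $\{\pm1,\pm3,\pm7,\pm21\}$. Since $7$ is a $3$-adic square, the table shows that $L_4L_{12}>0$ exactly in rows I and V.

So $S_\infty$ is $\{3\}$ in rows I and V, $\{3,4,5\}$ in rows II and IV, and $\{3,4,5,6,8\}$ in rows III and VI.

*Determining $S_5$.* The numbers $-1,2,5$ are nonsquares modulo $3$. Hence the set of minus signs in a row equals the symmetric difference $S_\infty\triangle S_2\triangle S_5$, up to complement in $E$. Comparing with the possibilities for $S_2$ and $S_5$ gives:

| row | $S_2\triangle S_5$ up to complement | $(S_2,S_5)$ |
|---|---|---|
| II | $\{3\}$ | $(\{3\},\emptyset)$ |
| III | $\{3,6,8\}$ | $(\{6\},\{3,8\})$ |
| IV | $\{4,8,12\}$ | $(\{4,8,12\},\emptyset)$ |
| I, V, VI | $\{3,5,8\}$ | $(\{5\},\{3,8\})$ or $(\{4,6,12\},\emptyset)$ |

So (9) is even in rows II, III and IV. For the other three rows, we must show that $S_5\ne\emptyset$ holds exactly in row V.

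Suppose $(S_2,S_5)=(\{5\},\{3,8\})$. Then $X$ is odd, so $L_4L_{12}\equiv1\pmod 8$. Also $5\mid L_3$, so $L_4L_{12}\equiv9Z^2\pmod 5$. Among $\pm1,\pm3,\pm7,\pm21$, only $1$ is a square modulo both $8$ and $5$. Thus $L_4L_{12}$ is a square, and we are in row V.

Suppose instead that $(S_2,S_5)=(\{4,6,12\},\emptyset)$ and that we are in row V. Then $L_3\sim-1$, $L_8\sim1$ and $L_6\sim6$, and $X=4W$ with $W$ odd. Reducing the odd numbers $L_3$, $L_8/4$ and $L_6/2$ modulo $8$ gives
$$3Z-4W\equiv-1,\qquad 2Z-W\equiv1,\qquad 3Z-2W\equiv3 .$$
The first two congruences give $Z\equiv W\equiv1\pmod 8$, which contradicts the third. ∎

This proves Theorem 3(c).
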